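\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Lower Bound\\ on the Number of Exit Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit edges of a planar point set form a geometric graph that protects its
order type under continuous motion. Aichholzer et al.\ used triangular cells of
projective pseudoline arrangements to show that $n\ge 4$ points in general
position have at least $(3n-7)/5$ exit edges. We give a short elementary proof
of the slightly stronger bound $3n/5-1$. It needs neither duality nor any
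theorem on triangular cells: the exit edges are read off the sides of the convex
region in which a single point is free to move. With one further step, the
argument gives $2n/3-1$.
\end{abstract}

\section{Introduction}

Let $S\subset\RR^2$ be a set of $n\ge4$ points in \emph{general position},
meaning that no line contains three of them. The \emph{order type} of $S$
records, for each ordered triple of points, whether it turns clockwise or
counterclockwise. To display this information with few segments, Aichholzer
et al.~\cite{exit} introduced \emph{exit edges}; see Definition~\ref{def:exit}.
If the points move continuously and at most one triple is collinear at any
time, then the order type stays the same until a point hits an exit edge. It is
natural to ask how few exit edges a set can have. The main bound of their
paper~\cite[Proposition~3]{exit} says that there are always at least $(3n-7)/5$.

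\paragraph{Results}
We prove directly from the definition that $S$ has at least $3n/5-1$ exit
edges (Theorem~\ref{thm:main}). The idea is as follows. The lines spanned by
$S\setminus\{p\}$ confine a point $p\in S$ to a convex region. Each side of the
region yields an exit edge that has $p$ as an endpoint or as a witness, and
adjacent sides yield different edges. For all but five points the region is
bounded. The theorem follows by summing over $p$. Like the original proof, the
argument also applies to abstract order types.

The proof singles out one kind of point as the obstacle to a better bound. By
deleting such points we obtain $2n/3-1$ exit edges
(Theorem~\ref{thm:better}). Hence the bound $(3n-7)/5$ is not tight, which
answers a question left open in~\cite{exit}. Only this improvement uses the dual
characterization of exit edges~\cite[Theorem~1]{exit}, and we include a short
proof of that characterization as well.

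\paragraph{Related work}
The proof in~\cite{exit} is the only earlier one that we know of. It translates
exit edges into triangular cells of a projective arrangement with a marked cell.
It then invokes two results of Levi and Gr\"unbaum~\cite{levi,gruenbaum}: each
pseudoline bounds at least three triangular cells, and a wedge with a crossing
in its interior contains a suitably placed triangular cell. Three cases are
needed to control \emph{hourglasses}, the pairs of triangles that represent the
same exit edge. We keep the plan of double counting and the fact that an exit
edge has at most two witnesses. The translation, the two imported results, and
the case analysis are not needed.

The region around $p$ is a classical tool. Motzkin~\cite{motzkin} and Kelly and
Moser~\cite{km} used it to count ordinary lines, and our count has the same
shape as that of Kelly and Moser, from whom we take the name \emph{residence}.
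The link between elementary changes of an order type and simplicial cells is
also well known; see Roudneff and Sturmfels~\cite{rs}. Our
Proposition~\ref{prop:side} is a static version of the fact that the first
triple to become collinear determines an exit
edge~\cite[Proposition~2]{exit}. Bereg and Haghpanah~\cite{bh} studied another
way of representing order types by graphs and compared it experimentally with
exit graphs.

\paragraph{Outline}
Section~\ref{sec:exit} relates exit edges to residences, and
Section~\ref{sec:count} completes the proof of the lower bound.
Section~\ref{sec:dual} treats the dual characterization and the improved bound.
Section~\ref{sec:conclusion} describes the remaining gap.

\section{Exit edges and residences}\label{sec:exit}

We write $\overline{ab}$ for the line through $a$ and $b$, and
$\chi(a,b,c)\in\{+1,-1\}$ for the orientation of a noncollinear triple, with
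$+1$ for counterclockwise.

\begin{definition}[\cite{exit}]\label{def:exit}
For distinct $a,b,c\in S$, the segment $ab$ is an \emph{exit edge} with
\emph{witness} $c$ if, for all $s\in S\setminus\{a,b,c\}$, the points $b,c$ are
on the same side of $\overline{as}$ and the points $a,c$ are on the same side of
$\overline{bs}$; that is,
\begin{equation}\label{eq:exit}
\chi(a,c,s)=\chi(a,b,s)=\chi(c,b,s).
\end{equation}
\end{definition}

In this case we call $(ab;c)=(ba;c)$ an \emph{exit triple}.

\begin{observation}[\cite{exit}]\label{obs:two}
No exit edge has more than two witnesses.
\end{observation}

Indeed, if $c$ and $c'$ are on the same side of $\overline{ab}$ and
$\angle bac'<\angle bac$, then $\overline{ac'}$ separates $b$ from $c$, so $c$
is not a witness of $ab$.

A small perturbation of $S$ changes no orientation and hence no exit triple.
We therefore assume throughout that no two lines spanned by $S$ are parallel.
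For $p\in S$, let $L_p$ be the set of lines spanned by $S\setminus\{p\}$. These
lines cut the Euclidean plane into open convex regions, and the
\emph{residence} $R_p$ is the region containing $p$. Its \emph{sides} are closed
segments or rays, lying on distinct lines of $L_p$. Since $L_p$ contains
intersecting lines, $R_p$ has a vertex, and thus two adjacent sides.

\begin{proposition}\label{prop:side}
Let $e$ be a side of $R_p$ on the line $\overline{xy}$, where
$x,y\in S\setminus\{p\}$. Up to exchanging $x$ and $y$, one of the following
holds.
\begin{enumerate}[(i)]
\item The side $e$ lies in the segment $xy$, and $xy$ is an exit edge with
witness $p$.
\item The side $e$ lies in the ray that starts at $y$ and points away from $x$,
and $px$ is an exit edge with witness $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
No other line of $L_p$ meets the relative interior of $e$, as it would enter
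$R_p$. Since $n\ge4$, both $x$ and $y$ lie on other lines of $L_p$. So $e$ lies
in the segment $xy$ or in one of the two rays that extend it.

Take a point $z$ in the relative interior of $e$, and let
$s\in S\setminus\{p,x,y\}$. The three collinear points $x,y,z$
satisfy~\eqref{eq:exit}, with the middle one in the role of $c$. The lines
$\overline{xs}$ and $\overline{ys}$ belong to $L_p$ and miss $z$, so each has
$p$ and $z$ on the same side. Hence~\eqref{eq:exit} remains true when $z$ is
replaced by $p$.
\end{proof}

\section{On the number of exit edges}\label{sec:count}

\begin{theorem}\label{thm:main}
Every set of $n\ge4$ points in general position in the plane has at least
$3n/5-1$ exit edges.
\end{theorem}

For $p\in S$, let $d(p)$ count the exit edges with endpoint $p$, and let $w(p)$
count the exit edges with witness $p$. Call $p$ \emph{special} if $d(p)=2$,
$w(p)=0$, and each of the two exit edges at $p$ has two witnesses. The proof
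uses two lemmas, illustrated in Figure~\ref{fig:lemmas}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (1.8,0.63)--(3,1.05)--(3.3,-1.155)--(1.6,-0.56)--cycle;
\draw (1.8,0.63)--(1.6,-0.56) (3,1.05)--(3.3,-1.155);
\draw[dashed] (3.8,1.33)--(0,0)--(3.8,-1.33);
\draw[very thick] (1.8,0.63)--(3,1.05) (1.6,-0.56)--(3.3,-1.155);
\fill (0,0) circle (1.6pt) node[left] {$x$};
\fill (1,0.35) circle (1.6pt) node[above] {$y$};
\fill (1,-0.35) circle (1.6pt) node[below] {$y'$};
\fill (2.4,0) circle (1.6pt) node[right] {$p$};
\begin{scope}[xshift=6.5cm]
\fill[gray!25] (2,-0.75)--(5,0)--(2,0.75)--cycle;
\draw[dashed] (2,-0.75)--(5,0)--(2,0.75)--cycle;
\draw (0,-1.25)--(2,-0.75)--(2.7,0)--(2,0.75)--(0.2,1.2)--(-0.7,0)--cycle;
\fill (0,-1.25) circle (1.6pt) node[below] {$p_1$};
\fill (2,-0.75) circle (1.6pt) node[below] {$p_2$};
\fill (2.7,0) circle (1.6pt) node[right] {$p_3$};
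\fill (2,0.75) circle (1.6pt) node[above] {$p_4$};
\fill (0.2,1.2) circle (1.6pt) node[above] {$p_5$};
\fill (-0.7,0) circle (1.6pt) node[left] {$p_6$};
\node[right] at (5,0) {$o$};
\end{scope}
\end{tikzpicture}
\caption{Left: two sides of $R_p$ that yield the same exit edge $px$ cannot
meet. Right: the residence of $p_3$ is contained in the gray triangle.}
\label{fig:lemmas}
\end{figure}

\begin{lemma}\label{lem:labels}
Every $p\in S$ satisfies $d(p)+w(p)\ge2$. If $R_p$ is bounded, then
$d(p)+w(p)\ge3$ or $p$ is special.
\end{lemma}

\begin{proof}
Label each side of $R_p$ with the exit edge given by
Proposition~\ref{prop:side}. At most $d(p)+w(p)$ labels occur. Two sides with
the same label must be of type~(ii): the label is some $px$, and the sides lie
on $\overline{xy}$ and $\overline{xy'}$ for two witnesses $y,y'$ of $px$. These
lines meet only in $x$, which belongs to neither side. So adjacent sides have
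different labels, and $d(p)+w(p)\ge2$.

If equality holds and $R_p$ is bounded, then two labels alternate around the
polygon $R_p$. Both of them are therefore repeated, so $p$ is special.
\end{proof}

\begin{lemma}\label{lem:five}
Among any six points of $S$, one has a bounded residence.
\end{lemma}

\begin{proof}
It suffices to enclose one of the points, $p$, in a triangle formed by lines of
$L_p$. This is immediate unless the six points form a convex hexagon
$p_1\dots p_6$. In that case $\overline{p_1p_2}$ and $\overline{p_4p_5}$ meet in
a point $o$ outside the hexagon, and by symmetry we may assume that $p_2$ lies
between $p_1$ and $o$. Then $o$ and $p_3$ are on the same side of
$\overline{p_2p_4}$. As $\overline{p_1p_2}$ and $\overline{p_4p_5}$ support the
hexagon, $p_3$ lies in the triangle $p_2op_4$ formed by these three lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
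Let $E$ be the number of exit edges. Then $\sum_p d(p)=2E$, and
$\sum_p w(p)\le 2E$ by Observation~\ref{obs:two}. By Lemma~\ref{lem:labels}, the
number $3d(p)+2w(p)$ is always at least $4$, and it is at least $6$ if $R_p$ is
bounded. By Lemma~\ref{lem:five}, at most five residences are unbounded. Thus
\[
10E\;\ge\;\sum_{p\in S}\bigl(3d(p)+2w(p)\bigr)\;\ge\;6n-2\cdot5.\qedhere
\]
\end{proof}

\paragraph{Abstract order types}
The argument in~\cite{exit} also covers abstract order types, and so does ours.
Every abstract order type in general position is represented by a
\emph{generalized configuration}~\cite{gp}: points in the Euclidean plane, with a
pseudoline through each pair and through no third point, such that any two of
the pseudolines cross exactly once. The sign $\chi(a,b,c)$ tells on which side of
the directed pseudoline $\overline{ab}$ the point $c$ lies. As with lines, a
region has a vertex, has at most one side on each pseudoline, and has at least
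three sides if it is bounded. No perturbation is needed. In
Observation~\ref{obs:two}, the order of the rays around $a$ replaces the angles.
In Proposition~\ref{prop:side}, the triples containing $z$ are oriented by the
pseudolines $\overline{xs}$ and $\overline{ys}$. All other steps use only the
sides of the spanned lines and the order of points along them, and they apply as
written.

\section{Triangular cells and an improved bound}\label{sec:dual}

The nonzero affine functions $f\colon\RR^2\to\RR$, taken up to nonzero factors,
form a projective plane. A nonconstant function represents the line on which it
vanishes. The \emph{dual line} of a point $s$ is $s^*=\{f: f(s)=0\}$. The duals
of the points of $S$ form an arrangement $S^*$ in which no three lines are
concurrent. The cell containing the constant functions is \emph{marked}.

For distinct $a,b,c\in S$, the values $f(a),f(b),f(c)$ are homogeneous
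coordinates of $f$. Their signs divide the projective plane into four triangles.
One contains the constants. The others are
\[
\triangle(ab;c)=\{f: f(a)>0,\ f(b)>0,\ f(c)<0\}
\]
and, likewise, $\triangle(ac;b)$ and $\triangle(bc;a)$. So every unmarked
triangular cell of $S^*$ has this form.

\begin{proposition}[{\cite[Theorem~1]{exit}}]\label{prop:dual}
The triple $(ab;c)$ is an exit triple if and only if $\triangle(ab;c)$ is a cell
of $S^*$.
\end{proposition}

\begin{proof}
We may assume $\chi(a,b,c)=+1$. Write $s\in S\setminus\{a,b,c\}$ as
$\alpha a+\beta b+\gamma c$ with $\alpha+\beta+\gamma=1$; no coefficient is
zero. The three terms of~\eqref{eq:exit} are the signs of $-\beta$, $\gamma$,
and $-\alpha$. They agree exactly when
$f(s)=\alpha f(a)+\beta f(b)+\gamma f(c)$ is nonzero for all
$f\in\triangle(ab;c)$, that is, when $s^*$ misses the triangle.
\end{proof}

In~\cite{exit}, the roles of the three points are recovered from an orientation
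of the dual lines, in which moving along $s^*$ means turning a line
counterclockwise about $s$. For $\chi(a,b,c)=+1$, the sides of $\triangle(ab;c)$
on $b^*$, $a^*$, and $c^*$ run from $\overline{bc}$ to $\overline{ab}$, from
$\overline{ab}$ to $\overline{ac}$, and from $\overline{bc}$ to $\overline{ac}$,
respectively. Thus $a^*\cap b^*$ is the middle vertex, called the \emph{exit
vertex} there, and the two formulations agree.

\begin{theorem}\label{thm:better}
Every set of $n\ge4$ points in general position in the plane has at least
$2n/3-1$ exit edges.
\end{theorem}

Let $E(S)$ and $T(S)$ be the numbers of exit edges and exit triples of $S$, so
that $E(S)\le T(S)\le 2E(S)$. We need one more lemma.

\begin{lemma}\label{lem:delete}
If $p$ is special and $S'=S\setminus\{p\}$, then $|S'|\ge4$,
$T(S')\le T(S)-2$, and $E(S')\le E(S)$.
\end{lemma}

\begin{proof}
In a set of at least four points, any three points form at most one exit triple:
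by~\eqref{eq:exit}, $(ab;c)$ and $(ac;b)$ together would give
$\chi(c,b,s)=\chi(b,c,s)$. Since $p$ is in exactly four exit triples, it follows
that $n\ge5$.

Call an exit triple of $S'$ \emph{new} if it is not an exit triple of $S$. By
Proposition~\ref{prop:dual}, a new triple corresponds to an unmarked triangular
cell $\triangle$ of $(S')^*$ that is crossed by $p^*$. The line $p^*$ cuts off a
corner of $\triangle$, and this corner is an unmarked triangular cell of $S^*$.
As $w(p)=0$, it equals $\triangle(pq;c)$ for an exit edge $pq$ with witness $c$.
Hence $\triangle$ is bounded by $q^*$, $c^*$, and a third line $x^*$, and the two
neighbors of the vertex $p^*\cap q^*$ along $q^*$ lie on $c^*$ and $x^*$. Let
$u$ be the other witness of $pq$. Since $\triangle(pq;u)$ is a cell, one of these
neighbors lies on $u^*$, and so $x=u$.

Thus the new triple consists of $q$ and the two witnesses of $pq$. As $d(p)=2$,
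there are at most two new triples. Deleting $p$ therefore removes four exit
triples and two exit edges, and it creates at most two of each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Write $E=E(S)$ and $T=T(S)$. Since $3E\ge E+T$, it suffices to show that
$E+T\ge 2n-3$. We use induction on $n$.

If there is a special point, then Lemma~\ref{lem:delete} and the induction
hypothesis give
\[
E+T\ge E(S')+T(S')+2\ge 2n-3.
\]
Otherwise, and in particular when $n=4$, Lemmas~\ref{lem:labels}
and~\ref{lem:five} give
\[
2E+T=\sum_{p\in S}\bigl(d(p)+w(p)\bigr)\ge 3n-5.
\]
Using $T\ge E$, we get $3(E+T)\ge 2(2E+T)\ge 6n-10$. As $E+T$ is an integer, it
is at least $2n-3$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $n\ge9$, Aichholzer et al.~\cite{exit} constructed sets with $n-3$ exit
edges. The minimum number of exit edges therefore lies between $2n/3-1$ and
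$n-3$, and its leading coefficient remains open. The inequality $E+T\ge2n-3$
restricts where better constructions can be found. If $H=T-E$ is the number of
exit edges with two witnesses, it reads $E\ge n-(H+3)/2$. So a set with
$2n/3+O(1)$ exit edges would need two witnesses for all but a bounded number of
them.

\end{document}
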